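# A counting proof of Grosse-Klönne's equivalence for $\mathrm{SL}_2(\mathbb Q_p)$ and $\mathrm{GL}_2(\mathbb Q_p)$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Grosse-Klönne proved that smooth $p$-torsion representations of $\mathrm{SL}_2(\mathbb Q_p)$ or $\mathrm{GL}_2(\mathbb Q_p)$ generated by their pro-$p$ Iwahori invariants form an abelian category, equivalent to an explicit category of coefficient systems on the Bruhat–Tits tree. We give a short, self-contained proof. It rests on the fact that an endomorphism of a finite abelian group has kernel and cokernel of the same order. It uses no representation theory of $\mathrm{SL}_2(\mathbb F_p)$, no group cohomology and no reduction to a coefficient field. It works for $p$-power torsion modules over any ring.

## 1. The theorem

Let $p$ be any prime, let $G$ be $\mathrm{SL}_2(\mathbb Q_p)$ or $\mathrm{GL}_2(\mathbb Q_p)$, and let $\Lambda$ be any ring. In §§1–6, a *module* is a $\Lambda$-module in which every element is killed by a power of $p$. A *representation* is a smooth representation of $G$ on a module. If $\Lambda$ is Artinian local of residue characteristic $p$, as in [GK1], the torsion condition is automatic.

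Let $X$ be the Bruhat–Tits tree. For a vertex $x$ and an edge $\tau$ we use the following subgroups of $\mathrm{SL}_2(\mathbb Q_p)$: the stabilizer $K_x$ of $x$, its first congruence subgroup $U_x$, and the pro-$p$ Iwahori subgroup $U_\tau$ fixing $\tau$.

A *coefficient system* $\mathcal F$ consists of modules $\mathcal F(x)$ and $\mathcal F(\tau)$, transition maps $r^\tau_x:\mathcal F(\tau)\to\mathcal F(x)$ for $x\in\tau$, and a compatible action of $G$ in which the stabilizer of each simplex acts smoothly. Give the vertices alternating signs $\varepsilon(x)=\pm1$, and define
$$\partial:\ C_1(\mathcal F)=\bigoplus_\tau\mathcal F(\tau)\longrightarrow C_0(\mathcal F)=\bigoplus_x\mathcal F(x),\qquad \partial y=\sum_{x\in\tau}\varepsilon(x)\,r^\tau_x(y)\quad (y\in\mathcal F(\tau)).$$
The cokernel $H_0(X,\mathcal F)$ is obtained from $C_0(\mathcal F)$ by identifying the two images of each $\mathcal F(\tau)$. It is a representation.

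Let $\mathfrak C$ be the category of coefficient systems such that:

- **(a)** $U_\tau$ acts trivially on $\mathcal F(\tau)$;
- **(b)** each $r^\tau_x$ is injective, with image $\mathcal F(x)^{U_\tau}$;
- **(c)** $\mathcal F(x)=\sum_{\tau\ni x}r^\tau_x(\mathcal F(\tau))$.

Let $\mathfrak R$ be the category of representations $V$ with $V=\sum_\tau V^{U_\tau}$. Since $\mathrm{SL}_2(\mathbb Q_p)$ is transitive on edges, this says that $V$ is generated by its invariants under one $U_\tau$. For $V\in\mathfrak R$ put
$$\mathcal F_V(\tau)=V^{U_\tau},\qquad \mathcal F_V(x)=\sum_{\tau\ni x}V^{U_\tau},$$
with the inclusions as transition maps. Clearly $\mathcal F_V\in\mathfrak C$.

**Theorem A.** *The categories $\mathfrak R$ and $\mathfrak C$ are abelian. The functors $V\mapsto\mathcal F_V$ and $\mathcal F\mapsto H_0(X,\mathcal F)$ are exact and quasi-inverse to each other. Exactness has its usual meaning in $\mathfrak R$, and means exactness at every simplex in $\mathfrak C$.*

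For Artinian local $\Lambda$ this is the main theorem of [GK1] (Theorem 1.1, Corollary 3.4). No admissibility or central character is assumed.

**Conventions.**

1. In [GK1] the signs appear in the transition maps of $\mathcal F_V$ instead of in $\partial$. To pass between the two conventions, multiply $r^\tau_x$ by $\varepsilon(x)$ and the action of $g$ on edge modules by $(-1)^{v_p(\det g)}$. This preserves (a)–(c).
2. For $\mathrm{SL}_2$, smoothness of the stabilizer actions follows from (a) and (c). For $\mathrm{GL}_2$ it is implicit in [GK1], and it is part of the standard definition [P1, Definition 5.4].
3. For $G=\mathrm{GL}_2(\mathbb Q_p)$ one may instead take $K_x,U_x,U_\tau$ to be the corresponding compact open subgroups of $G$, as in [GK2]. Our proof applies unchanged, with $\mathrm{GL}_2(\mathbb F_p)$ in (T1) below.

## 2. Previous work and what is new

**Previous work.** Over $\overline{\mathbb F}_p$, Ollivier [O1] proved that pro-$p$ Iwahori invariants give an equivalence with Hecke modules for $\mathrm{GL}_2(\mathbb Q_p)/p^{\mathbb Z}$. In [O2] she used this to realize representations as the homology of coefficient systems. Hecke module equivalences for $\mathrm{SL}_2(\mathbb Q_p)$ over fields are due to Kozioł [K] and Ollivier–Schneider [OS].

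The simplest proofs of the full theorem that I know are the two in [GK1]. They have three main ingredients.

1. An analysis of representations of $\mathrm{SL}_2(\mathbb F_p)$ (Lemmas 2.1 and 2.2 there). It uses the structure of the mod $p$ principal series, the classification of modules over $k[\mathbb Z/p]$ for the residue field $k$, and Nakayama's lemma.
2. A computation of the unipotent invariants in the homology of a half-tree, over $k$ (Theorem 3.2). This is done either with $H^1(\mathbb Z_p,-)$ and Shapiro's lemma, or by a double induction on chains (§4.1). Both versions depend on the first ingredient.
3. Two inductions on the length of $\Lambda$, one for the finite group and one for $G$ (Lemma 2.2 and Theorem 3.3).

The later paper [GK3, §2] reuses the same finite-group arguments.

**What is new.** We replace all three ingredients by one identity (Lemma 2) and one count (Proposition 3). The count takes place inside an arbitrary representation and involves no chain complex. It applies to the following objects.

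**Definition.** A *Hecke family* in a representation $V$ is a family of submodules $E_\tau\subset V^{U_\tau}$, one for each edge, such that $gE_\tau=E_{g\tau}$ for $g\in G$, and
$$\sum_{h\in U_\tau/U_x}he\ \in\ E_\tau\qquad\text{whenever }\sigma\ne\tau\text{ meet at }x\text{ and }e\in E_\sigma.\tag{H}$$
The family is *generating* if $V=\sum_\tau E_\tau$. It defines a coefficient system $\mathcal F_E$ by $\mathcal F_E(\tau)=E_\tau$ and $\mathcal F_E(x)=\sum_{\tau\ni x}E_\tau$.

The sum in (H) makes sense because $U_x\subset U_\sigma$ fixes $e$. It is always fixed by $U_\tau$, so $(V^{U_\tau})_\tau$ is a Hecke family. The advantage of (H) over condition (b) is that it visibly passes to images: the image of a Hecke family under a morphism of representations is a Hecke family.

**Theorem B.** *Let $E$ be a generating Hecke family in a representation $V$. Then:*

1. *the natural map $H_0(X,\mathcal F_E)\to V$ is an isomorphism;*
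2. *$E_\tau=V^{U_\tau}$ for every edge $\tau$.*

Every assertion of Theorem A follows formally from this, including exactness. The extension to arbitrary $\Lambda$ needs no extra argument.

**Ideas taken from elsewhere.** The use of half-trees and the two formal steps in §5 follow [GK1, proof of Theorem 3.3, Steps 1 and 2]. The comparison between generators and invariants of a cyclic group is used over a field, at a single vertex, in [GK1, Lemma 2.1(ii)]. Paškūnas [P3] uses it for cyclic modules inside supersingular representations. The identity in Lemma 2 is a geometric form of one in [P2]. Lemma 1 is standard; see [GK2, §2]. No result of these papers is used in the proofs below.

## 3. Elementary facts

We use the standard description of the tree [S, Chapter II, §1].

**(T1)** The group $K_x/U_x\cong\mathrm{SL}_2(\mathbb F_p)$ acts on the $p+1$ edges at $x$ as it acts on $\mathbb P^1(\mathbb F_p)$. For $\tau\ni x$, the subgroup $U_\tau/U_x$ is the unipotent subgroup fixing $\tau$. It permutes the other $p$ edges simply transitively.

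The vertices can be identified with the balls $a+p^n\mathbb Z_p\subset\mathbb Q_p$. Such a ball corresponds to the class of the lattice spanned by the column vectors $(p^n,0)$ and $(a,1)$. Each ball is joined to its $p$ maximal proper sub-balls, and upper unipotent matrices act by translation. For $n\in\mathbb Z$ put
$$x_n=p^n\mathbb Z_p,\qquad \sigma_n=\{x_{n-1},x_n\},\qquad u_n=\begin{pmatrix}1&p^n\\0&1\end{pmatrix}\in U_{\sigma_n}.$$

**(T2)** We have $u_n^p=u_{n+1}$. The edges at $x_n$ are $\sigma_n$ and the $u_n^i\sigma_{n+1}$ for $0\le i<p$.

**(T3)** Every edge has the form $u_m^i\sigma_n$ with $m\le n$ and $i\ge0$. Every pair $(x,\tau)$ with $x\in\tau$ is a $G$-translate of some $(x_n,\sigma_n)$.

Indeed, every ball has the form $ip^m+p^n\mathbb Z_p$ with $m\le n$ and $i\ge0$, and $K_{x_n}$ is transitive on the edges at $x_n$.

We also use the usual fixed-vector principle.

**(P)** A pro-$p$ group acting smoothly on a nonzero module fixes a nonzero vector.

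Indeed, the orbit of a nonzero vector generates a nonzero finite abelian $p$-group, and the number of fixed points in it is divisible by $p$.

**Lemma 1.** *If $\mathcal F$ has injective transition maps, then $\partial$ is injective, and so is each map $\mathcal F(x)\to H_0(X,\mathcal F)$.*

*Proof.* The support of a nonzero $1$-chain $c$ is a finite forest with at least two leaves. At each leaf, $\partial c$ is nonzero. So $\partial c$ is neither zero nor supported at a single vertex. ∎

## 4. The count

Let $E$ be a Hecke family in a representation $V$, and write $E_n=E_{\sigma_n}$. For $u\in G$ and a subgroup $B\subset V$, write $\mathbb Z[u]B=\sum_{i\ge0}u^iB$, and let $B^u$ be the group of $u$-fixed vectors in $B$.

**Lemma 2.** *For every $K_{x_n}$-stable subgroup $L\subset V$,*
$$L\cap E_n\ \subset\ \mathbb Z[u_n]\,(L\cap E_{n+1}).$$

*Proof.* Let $e\in L\cap E_n$. With $h$ running over $U_{\sigma_{n+1}}/U_{x_n}$, write
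$$e=\sum_h he-\sum_{h\ne1}he.$$
The first sum lies in $L\cap E_{n+1}$ by (H). If $h\neq1$, then $h\sigma_n\ne\sigma_n$ by (T1), so $h\sigma_n=u_n^i\sigma_{n+1}$ for some $i$ by (T2). Hence $he\in L\cap u_n^iE_{n+1}=u_n^i(L\cap E_{n+1})$. ∎

For $m\le n$ put
$$M_{m,n}=\mathbb Z[u_m]\,E_n.$$
These modules grow as $m$ decreases, because $u_m=u_{m-1}^p$. They also grow as $n$ increases, by Lemma 2 with $L=V$. In particular $E_m=M_{m,m}\subset M_{m,n}$. By (T3),
$$\sum_\tau E_\tau=\bigcup_{m\le n}M_{m,n}.\tag{1}$$

**Proposition 3.** *For all $m\le n$ we have $(M_{m,n})^{u_m}=E_m$.*

If the $E_\tau$ are finite, the proof is one line. Put $M=M_{m,n}$ and $u=u_m$. Then $E_m\subset M^u$, and $E_n$ surjects onto $M/(u-1)M$, so
$$|M^u|=|M/(u-1)M|\le|E_n|=|E_m|.$$
In general we make the same count one vertex at a time, inside a finite subgroup of $V$.

*Proof.* We know that $E_m\subset(M_{m,n})^{u_m}$. For the reverse inclusion, fix $n$ and use descending induction on $m$. The case $m=n$ is trivial.

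Let $m<n$, put $u=u_m$, and let $v\in(M_{m,n})^u$. Since $u^p=u_{m+1}$, we can write
$$v=\sum_{i=0}^{p-1}u^ib_i,\qquad b_i\in M_{m+1,n}.$$
Let $L$ be the additive subgroup generated by the $K_{x_m}$-orbits of the $b_i$. These orbits are finite by smoothness, and $V$ is a torsion group, so $L$ is finite. Put
$$B=L\cap M_{m+1,n},\qquad A=\mathbb Z[u]B\subset L.$$
Then $v\in A^u$. The group $B$ is stable under $u^p$, and $B^{u^p}=L\cap E_{m+1}$ by induction. Lemma 2 gives
$$L\cap E_m\subset A^u.\tag{2}$$

Since $A=\mathbb Z[u]B$ and $u-1$ divides $u^p-1$, the inclusion $B\subset A$ induces a surjection $B/(u^p-1)B\to A/(u-1)A$. An endomorphism of a finite abelian group has kernel and cokernel of the same order. Therefore
$$|A^u|=|A/(u-1)A|\le|B/(u^p-1)B|=|B^{u^p}|=|L\cap E_{m+1}|=|L\cap E_m|.$$
The last equality holds because some element of $K_{x_m}$ carries $\sigma_{m+1}$ to $\sigma_m$, and it preserves $L$. So (2) is an equality, and $v\in E_m$. ∎

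The groups $L$, $A$ and $B$ need not be $\Lambda$-submodules. This is why the coefficient ring plays no role.

## 5. Proof of Theorem B

**Part 1.** Put $\widetilde V=H_0(X,\mathcal F_E)$. The natural map $\pi:\widetilde V\to V$ is surjective because $E$ is generating. Let $\widetilde E_\tau$ be the image of $\mathcal F_E(\tau)=E_\tau$ in $\widetilde V$. The composite $E_\tau\to\widetilde V\to V$ is the inclusion, so $\pi$ is injective on $\widetilde E_\tau$.

The $\widetilde E_\tau$ form a generating Hecke family in $\widetilde V$, because (H) is a relation inside $\mathcal F_E(x)$ and the map $\mathcal F_E(x)\to\widetilde V$ is $K_x$-equivariant. Let $\widetilde M_{m,n}$ be the modules of §4 for this family. Proposition 3 gives
$$(\ker\pi\cap\widetilde M_{m,n})^{u_m}=\ker\pi\cap\widetilde E_m=0.$$
The element $u_m$ acts on $\widetilde M_{m,n}$ with $p$-power order, since $u_m^{p^{n-m}}=u_n$ commutes with $u_m$ and fixes $\widetilde E_n$. So $\ker\pi\cap\widetilde M_{m,n}=0$ by (P). By (1), $\ker\pi=0$.

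**Part 2.** Let $\mathcal Q=\mathcal F_V/\mathcal F_E$, the quotient being taken at each simplex. Part 1 applies both to $E$ and to the family $(V^{U_\tau})_\tau$. Hence $H_0(X,\mathcal F_E)\to H_0(X,\mathcal F_V)$ is an isomorphism, and its cokernel $H_0(X,\mathcal Q)$ is zero.

By (T2) we have $\mathcal F_E(x_n)=E_n+\mathbb Z[u_n]E_{n+1}=M_{n,n+1}$. Proposition 3 therefore gives
$$\mathcal F_E(x_n)\cap V^{U_{\sigma_n}}=E_n.$$
This says that $\mathcal Q(\sigma_n)\to\mathcal Q(x_n)$ is injective. By (T3), all transition maps of $\mathcal Q$ are injective. Lemma 1 now embeds $\mathcal Q(\tau)=V^{U_\tau}/E_\tau$ in $H_0(X,\mathcal Q)=0$. ∎

## 6. Proof of Theorem A

**The functors are quasi-inverse.** For $V\in\mathfrak R$, Theorem B applied to $(V^{U_\tau})_\tau$ shows that the natural map $H_0(X,\mathcal F_V)\to V$ is an isomorphism.

Conversely, let $\mathcal F\in\mathfrak C$ and put $V=H_0(X,\mathcal F)$. By Lemma 1 we may identify each $\mathcal F(x)$ and $\mathcal F(\tau)$ with its image in $V$. Put $E_\tau=\mathcal F(\tau)$. By (a), $E_\tau\subset V^{U_\tau}$. The sum in (H) lies in $\mathcal F(x)^{U_\tau}$, which equals $E_\tau$ by (b). So $E$ is a Hecke family. By (c), it is generating and $\mathcal F=\mathcal F_E$. Hence $V\in\mathfrak R$, and Theorem B shows that the natural map $\mathcal F\to\mathcal F_V$ is an isomorphism.

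**Invariants preserve surjections.** The category $\mathfrak R$ is clearly closed under direct sums and quotients. Let $f:V\to W$ be a surjection with $V\in\mathfrak R$. The modules $f(V^{U_\tau})$ form a generating Hecke family in $W$. By Theorem B,
$$f(V^{U_\tau})=W^{U_\tau}.\tag{3}$$

**The categories are abelian and the functors are exact.** Let $W$ be a subrepresentation of some $V\in\mathfrak R$, and put $W_0=\sum_\tau W^{U_\tau}$. By (3) for $V\to V/W_0$, a $U_\tau$-fixed vector of $W/W_0$ lifts to $V^{U_\tau}$. The lift lies in $W$, hence in $W^{U_\tau}\subset W_0$. Thus $(W/W_0)^{U_\tau}=0$, and $W=W_0$ by (P).

So $\mathfrak R$ is also closed under subrepresentations. It is therefore abelian, with the usual kernels and cokernels. The equivalent category $\mathfrak C$ is then abelian, and both functors are exact because they are equivalences.

**Exactness in $\mathfrak C$ is exactness at every simplex.** By Lemma 1 and the above, there is a functorial exact sequence of modules
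$$0\to C_1(\mathcal F_V)\to C_0(\mathcal F_V)\to V\to0\qquad(V\in\mathfrak R).$$
Both outer terms are exact functors of $V$, the left one by (3). So the middle term is exact too, and so is each of its direct summands $V\mapsto\mathcal F_V(x)$. Thus a short exact sequence in $\mathfrak C$ is exact at every edge and every vertex.

Conversely, a short sequence in $\mathfrak C$ that is exact at every simplex is a kernel–cokernel pair among all coefficient systems. It is therefore one in the full subcategory $\mathfrak C$. ∎

## 7. A consequence for Hecke modules

The proof above uses nothing about the structure of Hecke algebras. It also yields the equivalence of [O1], [K] and [OS], over more general coefficient rings. For $\mathrm{GL}_2(\mathbb Q_p)$ and Artinian $\Lambda$, [GK1, Proposition 4.1] derives such an equivalence from a flatness hypothesis. We do not need that hypothesis.

**Corollary.** *Let $\Lambda$ be a commutative ring in which $p$ is nilpotent. Let $I$ be a pro-$p$ Iwahori subgroup of $G$, and put $P=\Lambda[G/I]$ and $\mathcal H=\mathrm{End}_{\Lambda[G]}(P)$. Then $V\mapsto V^I=\mathrm{Hom}_{\Lambda[G]}(P,V)$ is an equivalence from the category of smooth representations generated by their $I$-invariants to the category of right $\mathcal H$-modules.*

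*Proof.* For $\mathrm{GL}_2$ use Convention 3, so that in both cases $I=U_\tau$ for some edge $\tau$. The functor has left adjoint $N\mapsto N\otimes_{\mathcal H}P$.

The unit $N\to(N\otimes_{\mathcal H}P)^I$ is an isomorphism for free $N$. Both sides are right exact in $N$, because $I$-invariants are exact on $\mathfrak R$ by §6. So the unit is always an isomorphism.

The counit $V^I\otimes_{\mathcal H}P\to V$ is surjective because $V^I$ generates $V$. It is bijective on $I$-invariants because the unit is an isomorphism. By (P), its kernel is zero. ∎
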